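\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathscr P}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\cK}{\mathscr K}

\title[Timing and proximality in Bratteli-Vershik systems]
{Timing and proximality in nonexpansive Bratteli-Vershik systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give dynamical characterizations of the classes into which Petersen and Shields divided the nonexpansive, simple, properly ordered Bratteli-Vershik systems, and we use them to answer their questions about untimed and well timed systems. We prove that a nonexpansive system is untimed if and only if it is an equicontinuous extension of the subshift obtained by coding orbits by the first edge. It follows that there are very untimed systems of infinite topological rank, even weakly mixing ones, and that being untimed is not preserved by conjugacy. We show that every well timed system is very well timed. We also give a necessary and sufficient condition for a minimal Cantor system to be conjugate to a standard nonexpansive system, and show that it is then conjugate to a strong standard nonexpansive system. The condition holds for all systems of infinite entropy and all well timed almost automorphic systems, but we construct a well timed system for which it fails.
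\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Herman, Putnam, and Skau \cite{HPS}, every minimal homeomorphism of the Cantor set is conjugate to the Bratteli-Vershik (BV) system on a simple, properly ordered diagram. Recording the first $k$ edges of each path in an orbit maps such a system onto a subshift, and the system is the inverse limit of these subshifts. It is expansive exactly when one of the codings is one-to-one. In this paper we study how the codings can all fail to be one-to-one. Background on BV systems can be found in \cite{Durand}.

Odometers are the simplest nonexpansive systems. Gjerde and Johansen \cite{GJ} constructed a nonexpansive BV system that is not an odometer. Downarowicz and Maass \cite{DM} proved that this cannot be done with a bounded number of vertices per level: a minimal Cantor system of finite topological rank is expansive or is conjugate to an odometer. Their proof, like the later one of H{\o}ynes \cite{Hoynes}, divides into cases according to whether two paths with the same coding ever reach the bases of high towers at the same time. Petersen and Shields \cite{PS} developed this distinction into a classification. They defined the \emph{well timed} systems, in which such common cuts occur at all levels, and the \emph{untimed} systems, in which they do not, and proved that every nonexpansive system is conjugate to a system of exactly one of these two kinds. They also defined the \emph{standard nonexpansive} (SNE) and \emph{strong standard nonexpansive} (SSNE) systems, in which paths with the same coding can be recognized level by level in the diagram. All of these definitions are given in Section \ref{sec:setting}.

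Petersen and Shields left open what the two halves of their classification contain \cite[Section 7]{PS}. Their first question asks whether an untimed, or very untimed, system can have unbounded width, whether an untimed system can have infinite topological rank (that is, fail to be conjugate to an odometer), and whether the class of untimed systems is closed under conjugacy. Their second asks whether every well timed system is conjugate to an SSNE, or an SNE, system. Their third asks in general about inclusions among the classes, and in particular whether odometers are untimed.

Here we answer the first two questions completely, together with the question about odometers. We show that a nonexpansive system is untimed if and only if it is an equicontinuous extension of its first symbolic factor (Theorem \ref{thm:untimed}), and that every nonexpansive minimal Cantor system which is an equicontinuous extension of a subshift is conjugate to a very untimed system (Theorem \ref{thm:CU}). Thus there are very untimed systems of infinite rank, and the untimed class is not closed under conjugacy (Corollary \ref{cor:Q1}). Next we characterize, by means of pairs that are proximal in both directions of time, the systems conjugate to SNE systems; they turn out to be the same as those conjugate to SSNE systems (Theorem \ref{thm:SNE}). The answer to the second question is then seen to be positive for two large families (Corollaries \ref{cor:aa} and \ref{cor:entropy}) and negative in general (Theorem \ref{thm:example}). We do not list all the inclusions among the classes, but we show that two of them are equalities (Theorem \ref{thm:W}). The last section contains a weakly mixing untimed system and an obstruction to being untimed that depends only on the unordered diagram.

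\section{Codings, towers, and cuts}\label{sec:setting}

A \emph{system} $(X,T)$ is a homeomorphism $T$ of a compact metric space $(X,d)$. Subshifts are two-sided, have finite alphabets, and are allowed to be finite; the shift is denoted by $\sigma$. We write
\[
D(x,x')=\sup_{m\in\Z} d(T^mx,T^mx').
\]
The system is \emph{nonexpansive} if $D$ takes arbitrarily small positive values. Points $x,x'$ are \emph{proximal} if $\inf_{m\in\Z}d(T^mx,T^mx')=0$, and \emph{doubly proximal} if
\[
\liminf_{m\to+\infty}d(T^mx,T^mx')=\liminf_{m\to-\infty}d(T^mx,T^mx')=0 .
\]
A factor map $\pi:X\to Y$ is \emph{distal} if no fiber contains two distinct proximal points. It is \emph{equicontinuous} if for each $\epsilon>0$ there is $\delta>0$ such that $\pi x=\pi x'$ and $d(x,x')<\delta$ imply $D(x,x')<\epsilon$. Equicontinuous maps are distal.

Let $(X,T)$ be a minimal Cantor system. All partitions will be finite and clopen. For a partition $\cQ$, the \emph{$\cQ$-coding} of $x$ is the sequence in $\cQ^\Z$ whose $m$th entry is the atom containing $T^mx$. These sequences form a minimal subshift $X_\cQ$. Given also a nonempty clopen set $Z$, divide $Z$ according to the first return time $h$ and the entries $0,\dots,h-1$ of the $\cQ$-coding. The towers over the pieces form a Kakutani-Rokhlin partition $\cK(Z,\cQ)$ which has base $Z$ and refines $\cQ$. Two points have the same $\cK(Z,\cQ)$-coding if and only if they have the same $\cQ$-coding and visit $Z$ at the same times.

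By a \emph{BV system} we always mean the Vershik map on the infinite path space of a simple, properly ordered Bratteli diagram, and a \emph{model} of a minimal Cantor system is a BV system conjugate to it. In a BV system, let $\cP_k$ be the partition according to the first $k$ edges, and let $Z_k$ be the set of paths whose first $k$ edges are minimal; thus $\cP_0=\{X\}$ and $Z_0=X$. Then $\cP_k$ is a Kakutani-Rokhlin partition with base $Z_k$ and one tower for each vertex at level $k$, and the sets $Z_k$ decrease to the unique minimal path. We will build models by using the converse.

\begin{thm}[{\cite[Section 4]{HPS}}, see also \cite{Durand}]\label{thm:HPS}
Let $(X,T)$ be a minimal Cantor system, and for $n\geq1$ let $\cP_n$ be a Kakutani-Rokhlin partition with base $Z_n$. Suppose that $\cP_{n+1}$ refines $\cP_n$, that the mesh of $\cP_n$ tends to $0$, and that the sets $Z_n$ decrease to a single point. Then $(X,T)$ has a model in which $\cP_n$ is the partition according to the first $n$ edges and $Z_n$ is the set of paths whose first $n$ edges are minimal.
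\end{thm}

In particular, by starting with $Z_1=X$ we can find a model in which $\cP_1$ is any prescribed partition.

In a BV system the $\cP_k$-coding is called the \emph{$k$-coding}. We denote it by $\phi_k:X\to X_k$, and we denote by $\psi_k:X_{k+1}\to X_k$ the factor map with $\psi_k\phi_{k+1}=\phi_k$. Given $\epsilon>0$, for all large $k$ the equality $\phi_kx=\phi_kx'$ implies $D(x,x')<\epsilon$. Conversely, given $k$, we have $\phi_kx=\phi_kx'$ whenever $D(x,x')$ is small enough.

A pair of paths $x,x'$ has \emph{depth $k$} if $\phi_kx=\phi_kx'$ and $\phi_{k+1}x\neq\phi_{k+1}x'$. It has a \emph{$j$ cut} if $T^mx,T^mx'\in Z_j$ for some $m\in\Z$, and it has \emph{long cuts} if it has a $j$ cut for every $j$. Following \cite{PS}, a nonexpansive BV system is called
\begin{itemize}
\item \emph{well timed} if for all $j>k\geq1$ some depth $k$ pair has a $j$ cut;
\item \emph{very well timed} if for all $k\geq1$ some depth $k$ pair has long cuts;
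\item \emph{untimed} if for each $k\geq1$ there is $j>k$ such that no depth $k$ pair has a $j$ cut;
\item \emph{very untimed} if for each $k\geq1$ no depth $k$ pair has a $k+1$ cut.
\end{itemize}
Two further classes come from ``Case (2)'' of the proofs in \cite{DM,Hoynes}. A nonexpansive BV system is in DM2 if for infinitely many $k$ there is $j>k$ such that no depth $k$ pair has a $j$ cut. It is in H2 if for infinitely many $k$ no depth $k$ pair has long cuts.

For a path $x$ and a level $n\geq1$, let $a\leq0<b$ be the consecutive times at which the orbit of $x$ visits $Z_n$, and let $I_n(x)$ be the interval of integers $[a,b)$. For $k\leq n$, the restriction of $\phi_kx$ to $I_n(x)$ is the \emph{$k$-basic block} of the vertex of $x$ at level $n$, and the origin marks the position of $x$ in this block. The \emph{label} of the $n$th edge of $x$, that is, its place in the order on the edges entering that vertex, equals
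\begin{equation}\label{eq:label}
\#\{m\in I_n(x): m\leq0,\ T^mx\in Z_{n-1}\}.
\end{equation}
Paths $x,x'$ are \emph{$k$-equivalent} if at every level $n\geq k$ they have the same $k$-basic block and the same position in it. In other words, $I_n(x)=I_n(x')$, and $\phi_kx$ and $\phi_kx'$ agree on this interval. A BV system is SNE if for every $k\geq1$ it has two distinct $k$-equivalent paths. It is SSNE if these paths can be chosen to have also the same sequence of edge labels.

The following facts about proximality are classical (see \cite{Auslander}). We include the short proofs.

\begin{lem}\label{lem:proximal}
Let $(X,T)$ be a minimal Cantor system.
\begin{enumerate}
\item If $x,x'$ are proximal and $U$ is a nonempty open set, then there is $m$ with $T^mx,T^mx'\in U$. If $x,x'$ are doubly proximal, the set of such $m$ is unbounded above and below.
\item Distinct proximal points lie in different orbits.
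\item If $\pi:X\to Y$ is a factor map and $y,y'\in Y$ are proximal, then there are proximal points $x,x'\in X$ with $\pi x=y$ and $\pi x'=y'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A closed invariant subset of $X\times X$ that meets the diagonal contains the diagonal, by minimality. Apply this to the orbit closure of $(x,x')$, or to its $\omega$-limit set and its $\alpha$-limit set.

(2) If $x$ and $T^sx$ are proximal, then $T^s$ has a fixed point, and so $s=0$.

(3) Let $E$ be the closure of $\{T^m:m\in\Z\}$ in $X^X$. This compact semigroup acts on $Y$ by $p(\pi x)=\pi(px)$. The set $\{p\in E:py=py'=y\}$ is a closed subsemigroup, and it is nonempty because, as in (1), the orbit closure of $(y,y')$ contains $(y,y)$. By the Ellis-Numakura lemma it contains an idempotent $u$. Take any $x'\in\pi^{-1}y'$ and let $x=ux'$. Then $\pi x=y$ and $ux=ux'$, so $x$ and $x'$ are proximal.
\end{proof}

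\section{Well timed systems are very well timed}

Since the sets $Z_j$ are open and shrink to a point, Lemma \ref{lem:proximal}(1) shows that \emph{a pair of paths has long cuts if and only if it is proximal}. To deal with cuts that occur for different pairs at different levels, we use the relative form of the familiar argument that produces asymptotic points in an infinite subshift.

\begin{lem}\label{lem:separated}
A factor map $\psi:Y'\to Y$ between subshifts is distal if and only if there is $N$ such that any two points of $Y'$ that have the same image and agree on $[-N,N]$ are equal.
\end{lem}

\begin{proof}
If there is such an $N$, two distinct points in a fiber agree on no interval of length $2N+1$, so they are not proximal. If there is not, choose for each $N$ two distinct points in a fiber that agree on $[-N,N]$, and shift them so that a disagreement nearest to the origin moves to coordinate $0$. The shifted points agree on $[1,N]$ or on $[-N,-1]$. Along a subsequence the same alternative always holds and the pairs converge. The limit points have the same image, differ at $0$, and agree on a half-line. Hence $\psi$ is not distal.
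\end{proof}

\begin{prop}\label{prop:level}
For a BV system and $k\geq1$, the following are equivalent.
\begin{enumerate}
\item The map $\psi_k:X_{k+1}\to X_k$ is not distal.
\item Some depth $k$ pair has long cuts.
\item For every $j>k$, some depth $k$ pair has a $j$ cut.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $y\neq y'$ are proximal and $\psi_ky=\psi_ky'$. By Lemma \ref{lem:proximal}(3) they are the $(k+1)$-codings of two proximal paths, and these form a depth $k$ pair with long cuts. So (1) implies (2), which clearly implies (3).

Suppose that $\psi_k$ is distal, and take $N$ from Lemma \ref{lem:separated}. Choose $j>k$ so large that the $(k+1)$-codings of all points of $Z_j$ agree on $[-N,N]$. If $\phi_kx=\phi_kx'$ and $T^mx,T^mx'\in Z_j$, then $\phi_{k+1}T^mx=\phi_{k+1}T^mx'$, and so $\phi_{k+1}x=\phi_{k+1}x'$. Thus no depth $k$ pair has a $j$ cut, and (3) fails.
\end{proof}

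Applying the Proposition at each level gives the following.

\begin{thm}\label{thm:W}
A nonexpansive BV system is well timed if and only if it is very well timed, and this happens if and only if none of the maps $\psi_k$, $k\geq1$, is distal. It is in \textup{DM2} if and only if it is in \textup{H2}, and this happens if and only if infinitely many of the maps $\psi_k$ are distal.
\end{thm}

\begin{cor}\label{cor:CW}
A minimal Cantor system has a well timed model if and only if for every $\epsilon>0$ it has distinct proximal points $x,x'$ with $D(x,x')<\epsilon$.
\end{cor}

\begin{proof}
A well timed model has proximal pairs of every depth $k\geq1$, by Theorem \ref{thm:W}. Conversely, suppose that the condition holds, so that the system is nonexpansive, and take any model. Let $k_1=1$. Given $k_i$, choose two distinct proximal paths with the same $k_i$-coding, and then $k_{i+1}>k_i$ such that their $k_{i+1}$-codings differ. Telescoping to the levels $k_1,k_2,\dots$ gives a model with a proximal pair of every depth $i\geq1$.
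\end{proof}

\section{Untimed systems are equicontinuous extensions of subshifts}

\begin{lem}\label{lem:equi}
Let $\pi:X\to Y$ be a distal factor map from a minimal Cantor system onto a subshift, and let $\cP$ be the partition of $X$ according to the symbol $(\pi x)_0$.
\begin{enumerate}
\item For each partition $\cQ$ that refines $\cP$ there is $N$ such that, if $\pi x=\pi x'$ and the $\cQ$-codings of $x$ and $x'$ agree on $[-N,N]$, then these codings are equal.
\item The map $\pi$ is equicontinuous.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\pi$ factors as $X\to X_\cQ\to Y$. By Lemma \ref{lem:proximal}(3), two distinct proximal points in a fiber of $X_\cQ\to Y$ would lift to two distinct proximal points in a fiber of $\pi$. Therefore $X_\cQ\to Y$ is distal, and (1) follows from Lemma \ref{lem:separated}. For (2), given $\epsilon>0$, apply (1) to a partition $\cQ$ of mesh less than $\epsilon$, and choose $\delta$ so that the $\cQ$-codings of any two points within distance $\delta$ agree on $[-N,N]$.
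\end{proof}

\begin{thm}\label{thm:untimed}
A nonexpansive BV system is untimed if and only if the coding by the first edge, $\phi_1:X\to X_1$, is equicontinuous.
\end{thm}

\begin{proof}
By Proposition \ref{prop:level}, the system is untimed if and only if there is no proximal pair of any depth $k\geq1$. The pairs that have some depth $k\geq1$ are exactly the pairs of distinct points in a fiber of $\phi_1$. So the system is untimed if and only if $\phi_1$ is distal. Now apply Lemma \ref{lem:equi}(2).
\end{proof}

\begin{thm}\label{thm:CU}
For a nonexpansive minimal Cantor system $(X,T)$, the following are equivalent.
\begin{enumerate}
\item It has a very untimed model.
\item It has an untimed model.
\item There is $\epsilon>0$ such that $D(x,x')\geq\epsilon$ for all distinct proximal points $x,x'$.
\item There is an equicontinuous factor map $\pi$ from $X$ onto a subshift $Y$.
\end{enumerate}
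Given $Y$ as in \textup{(4)}, the model in \textup{(1)} can be chosen so that $X_1$ is conjugate to $Y$.
\end{thm}

\begin{proof}
Clearly (1) implies (2). In an untimed model, distinct proximal paths have different $1$-codings by Theorem \ref{thm:untimed}, so (2) implies (3). If (3) holds, then in any model $\phi_k$ is distal for large $k$, and (4) follows from Lemma \ref{lem:equi}(2).

Assume (4). Fix $z\in X$ and partitions $\cQ_n$ whose mesh tends to $0$. Let $Z_1=X$, and let $\cP_1$ be the partition according to $(\pi x)_0$. Suppose that we have a Kakutani-Rokhlin partition $\cP_k$ that refines $\cP_1$ and has base $Z_k\ni z$. Apply Lemma \ref{lem:equi}(1) to $\cQ=\cP_k\vee\cQ_{k+1}$ to get $N$. Let $Z_{k+1}$ be the set of points whose $\cQ$-coding agrees with that of $z$ on $[-N,N]$, and let
\[
\cP_{k+1}=\cK(Z_{k+1},\cQ).
\]
The set $Z_{k+1}$ lies in the atom of $\cQ$ that contains $z$, hence in $Z_k$ and in an atom of $\cQ_{k+1}$. So the bases decrease to $\{z\}$, and Theorem \ref{thm:HPS} gives a model, in which $X_1$ is conjugate to $Y$.

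At the step just described, the visits of an orbit to $Z_{k+1}$ can be read from its $\cQ$-coding. Hence the $\cQ$-coding determines the $(k+1)$-coding. Suppose that $x,x'$ have the same $k$-coding and $T^mx,T^mx'\in Z_{k+1}$. Then $\pi T^mx=\pi T^mx'$, and the $\cQ$-codings of $T^mx$ and $T^mx'$ agree on $[-N,N]$. By the choice of $N$ they agree everywhere, and so $\phi_{k+1}x=\phi_{k+1}x'$. Thus no depth $k$ pair has a $k+1$ cut.
\end{proof}

Condition (3) is the negation of the condition in Corollary \ref{cor:CW}, so the two results together recover the dichotomy of \cite{PS} and identify its two sides. We can now answer the first question of \cite{PS}.

\begin{cor}\label{cor:Q1}
There is a very untimed system that has infinite topological rank, and hence unbounded width. It is conjugate to a BV system that is not untimed.
\end{cor}

\begin{proof}
Let $Y$ be an infinite subshift on which every positive power of $\sigma$ is minimal, for example a Sturmian subshift. Let $\Z_2$ be the group of $2$-adic integers, and define $T(y,g)=(\sigma y,g+1)$ on $X=Y\times\Z_2$. Since each $\sigma^{2^n}$ is minimal, every orbit meets every set $U\times(g+2^n\Z_2)$ with $U$ nonempty and open, so $T$ is minimal. The pairs $(y,g),(y,g')$ keep a constant distance under $T$. Hence the system is nonexpansive and its projection to $Y$ is equicontinuous, and by Theorem \ref{thm:CU} it has a very untimed model.

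The infinite subshift $Y$ has distinct proximal points $y,y'$ (apply Lemma \ref{lem:separated} to the map from $Y$ to a point). Then $(y,0)$ and $(y',0)$ are proximal, so $X$ is not an odometer. By the theorem of Downarowicz and Maass quoted in the Introduction, $X$ has infinite topological rank.

Finally, take a model of $X$ in which $\cP_1$ is the partition according to the parity of $g$. The proximal points $(y,0)$ and $(y',0)$ have the same $1$-coding, so by Theorem \ref{thm:untimed} this model is not untimed.
\end{proof}

\begin{cor}\label{cor:odometer}
Every model of an odometer is untimed. Odometers are the only minimal Cantor systems with this property.
\end{cor}

\begin{proof}
An odometer is nonexpansive, and every factor map defined on it is equicontinuous, so the first statement follows from Theorem \ref{thm:untimed}. If a model with $\cP_1=\{X\}$ is untimed, then by the same theorem $T$ is equicontinuous, and an equicontinuous minimal Cantor system is an odometer.
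\end{proof}

\section{Condition for conjugacy to a standard nonexpansive system}

We say that a minimal Cantor system \emph{has many doubly proximal pairs} if for every $\epsilon>0$ and every finite union $F$ of orbits there are distinct doubly proximal points $x,x'\notin F$ with $D(x,x')<\epsilon$. This property is invariant under conjugacy. The next lemma shows that the requirement about $F$ is sometimes automatic.

\begin{lem}\label{lem:orbits}
Let $\approx$ be a $T\times T$-invariant equivalence relation on a minimal Cantor system such that equivalent points are doubly proximal. Suppose that there are points $x_i\approx x_i'$ with $0<D(x_i,x_i')\to0$. Then the system has many doubly proximal pairs.
\end{lem}

\begin{proof}
Fix $\epsilon$ and $F$. We are done if infinitely many of the pairs miss $F$. Otherwise infinitely many of them meet one fixed orbit. Both $D$ and $\approx$ are invariant, so after passing to a subsequence, applying a power of $T$ to each pair, and interchanging its members if necessary, we may assume that all the $x_i$ equal one point $x$. Since $0<D(x,x_i')\to0$, we may also assume that the $x_i'$ are distinct. They are equivalent to one another, so by Lemma \ref{lem:proximal}(2) they lie in different orbits, and only finitely many of them are in $F$. For large $i\neq j$, the points $x_i',x_j'$ are doubly proximal, lie outside $F$, and satisfy $D(x_i',x_j')\leq D(x_i',x)+D(x,x_j')<\epsilon$.
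\end{proof}

\begin{thm}\label{thm:SNE}
For a minimal Cantor system $(X,T)$, the following are equivalent.
\begin{enumerate}
\item It has an \textup{SSNE} model.
\item It has an \textup{SNE} model.
\item It has many doubly proximal pairs.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). To see that (2) implies (3), work in an SNE model, and write $x\approx x'$ if $I_n(x)=I_n(x')$ for all large $n$. This is an equivalence relation. Suppose that $x\approx x'$ and $x\neq x'$, and write $[a_n,b_n)$ for the common intervals, which increase with $n$. If $a_n$ were eventually equal to some $a$, then both $T^ax$ and $T^ax'$ would belong to $\bigcap_n Z_n$, which is a single point. So $a_n\to-\infty$, and in the same way $b_n\to+\infty$. Both orbits are in $Z_n$ at the times $a_n$ and $b_n$, so $x$ and $x'$ are doubly proximal. Moreover, for each $m$ we have $I_n(T^mx)=[a_n-m,b_n-m)=I_n(T^mx')$ for large $n$, so $\approx$ is invariant. Finally, two distinct $k$-equivalent paths are related by $\approx$, and they have the same $k$-coding because their intervals exhaust $\Z$. Lemma \ref{lem:orbits} now gives (3).

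Assume (3). Choose successively a list of doubly proximal pairs of distinct points, each pair missing the orbits of the earlier ones, with $D$ tending to $0$ along the list. By Lemma \ref{lem:proximal}(2), no two of the points listed lie in the same orbit. Choose a point $z$ outside these countably many orbits, clopen sets $V_n$ decreasing to $\{z\}$, and partitions $\cQ_n$ whose mesh tends to $0$.

We will select pairs $x_k,x_k'$ from the list and, for $n>k$, integers $a_{k,n}\leq0<b_{k,n}$, which are to be the times at which both orbits begin their current and their next tower of level $n$. Write
\[
G_{k,n}=\{T^my:\ y\in\{x_k,x_k'\},\ m\in\{a_{k,n},b_{k,n}\}\}.
\]
In order to control the edge labels, we choose these times one level in advance. Start with $Z_0=X$ and $\cP_0=\{X\}$. At the end of stage $n$ we will have a Kakutani-Rokhlin partition $\cP_n$ with base $Z_n\ni z$, the pairs $x_k,x_k'$ for $1\leq k\leq n$, and the times $a_{k,j},b_{k,j}$ for $k<j\leq n+1$, with
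\begin{equation}\label{eq:induction}
G_{k,n+1}\subset Z_n\cap V_{n+1}\qquad(1\leq k\leq n).
\end{equation}

Let $n\geq1$, and suppose that stage $n-1$ is complete. The open set $Z_{n-1}\cap V_{n+1}$ contains $z$. By Lemma \ref{lem:proximal}(1), for each $k<n$ we can choose $a_{k,n+1}<a_{k,n}$ and $b_{k,n+1}>b_{k,n}$ so that $G_{k,n+1}\subset Z_{n-1}\cap V_{n+1}$. Then the finite set
\[
A=\{z\}\cup\bigcup_{k<n}(G_{k,n}\cup G_{k,n+1})
\]
is contained in $Z_{n-1}\cap V_n$. Let $B$ be the finite set of points $T^mx_k$ and $T^mx_k'$ for which $k<n$, $a_{k,n+1}<m<b_{k,n+1}$, and $m\notin\{a_{k,n},b_{k,n}\}$. The orbits involved are infinite and distinct, so $A\cap B=\emptyset$. Choose a clopen set $Z_n$ with
\[
A\subset Z_n\subset(Z_{n-1}\cap V_n)\setminus B,
\]
and let $\cP_n=\cK(Z_n,\cP_{n-1}\vee\cQ_n)$. Next take from the list an unused pair $x_n,x_n'$ for which $D$ is so small that the two points have the same $\cP_n$-coding. By Lemma \ref{lem:proximal}(1) again, there are $a_{n,n+1}\leq0<b_{n,n+1}$ with $G_{n,n+1}\subset Z_n\cap V_{n+1}$. Now \eqref{eq:induction} holds, and stage $n$ is complete.

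The partitions $\cP_n$ define a model, by Theorem \ref{thm:HPS}. Fix $k\geq1$. The paths $x_k$ and $x_k'$ are distinct and have the same $k$-coding. In particular they share their first $k$ edges, and $I_k(x_k)=I_k(x_k')$. For $n>k$, the times in $[a_{k,n+1},b_{k,n+1}]$ at which either of the two orbits visits $Z_n$ are exactly
\begin{equation}\label{eq:visits}
a_{k,n+1}<a_{k,n}<b_{k,n}<b_{k,n+1}.
\end{equation}
Hence $I_n(x_k)=I_n(x_k')=[a_{k,n},b_{k,n})$, and the two paths are $k$-equivalent. It remains to compare their labels, using \eqref{eq:label}. At level $k+1$ the labels agree, because the intervals $I_{k+1}$ agree and the visits to $Z_k$ are determined by the $k$-coding. At each level $n\geq k+2$, by \eqref{eq:visits} with $n-1$ in place of $n$, the visits to $Z_{n-1}$ during $[a_{k,n},0]$ occur exactly at $a_{k,n}$ and $a_{k,n-1}$, so both labels equal $2$. Thus the model is SSNE.
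\end{proof}

Here are two situations in which the condition holds. Recall that a factor map between minimal systems is \emph{almost one-to-one} if some fiber is a single point.

\begin{cor}\label{cor:aa}
If a well timed system is an almost one-to-one extension of a distal system, in particular if it is almost automorphic, then it has an \textup{SSNE} model.
\end{cor}

\begin{proof}
Let $\pi:X\to Y$ be the extension, and let $x\approx x'$ mean that $\pi x=\pi x'$. The forward and the backward orbit of each point of $Y$ accumulate at a point whose fiber is a singleton, so equivalent points are doubly proximal. Since $Y$ is distal, proximal points of $X$ are equivalent. Apply Corollary \ref{cor:CW}, Lemma \ref{lem:orbits}, and Theorem \ref{thm:SNE}.
\end{proof}

For the second we use the argument by which Blanchard, Glasner, Kolyada, and Maass \cite{BGKM} obtained Li-Yorke pairs from positive entropy. It rests on the Furstenberg-Zimmer theorem (see \cite{Glasner}): every extension $X\to Y$ of ergodic measure-preserving systems has an intermediate factor $W$ such that $W\to Y$ is measure distal, and so preserves entropy, while the relatively independent joining $X\times_WX$ is ergodic.

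\begin{cor}\label{cor:entropy}
If a BV system satisfies $h_{\mathrm{top}}(X_k)<h_{\mathrm{top}}(X)$ for every $k$, then it has an \textup{SSNE} model. In particular, every minimal Cantor system of infinite entropy has an \textup{SSNE} model.
\end{cor}

\begin{proof}
Fix $k$. By the variational principle there is an ergodic measure $\mu$ on $X$ with entropy greater than $h_{\mathrm{top}}(X_k)$. Let $W$ be the intermediate factor for $(X,\mu)\to X_k$, let $\mu=\int\mu_w\,dw$ be the disintegration over $W$, and let $\lambda=\int\mu_w\times\mu_w\,dw$. Comparing entropies shows that $W$ is a proper factor. So the ergodic measure $\lambda$ is not concentrated on the diagonal, and hence it gives the diagonal measure $0$. For each nonempty open set $U$ we have
\[
\lambda(U\times U)=\int\mu_w(U)^2\,dw\geq\mu(U)^2>0 .
\]
By the ergodic theorem, $\lambda$-almost every pair visits $U\times U$ infinitely often in both directions of time, for every $U$ in a countable base. Thus $\lambda$-almost every pair consists of distinct doubly proximal points with the same $k$-coding. Since $\mu$ has no atoms, almost every pair also misses any given finite union of orbits. As $k$ was arbitrary, Theorem \ref{thm:SNE} applies.
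\end{proof}

\section{A well timed system with no standard nonexpansive model}

In view of Corollary \ref{cor:CW} and Theorem \ref{thm:SNE}, we look for a system that has proximal pairs with $D$ arbitrarily small, each of them proximal in only one direction of time. In the Morse system two distinct proximal sequences agree on one half-line and disagree everywhere on the other. We take an infinite product of systems of this type, one for each prime $p$, modeled on the sum of the base $p$ digits taken modulo $p$.

Let $\Z_p$ be the group of $p$-adic integers and $v_p$ the $p$-adic valuation. For $\omega\in\Z_p\setminus\Z$ define a sequence $y=y^p(\omega)\in(\Z/p\Z)^\Z$ by
\begin{equation}\label{eq:toeplitz}
y_n=1+v_p(n+\omega)\pmod p .
\end{equation}
Let $Y_p$ be the closure of the set of these sequences; it is a subshift. For $x\in(\Z/p\Z)^\Z$ put $(\Delta x)_n=x_n-x_{n-1}$, and let $M_p=\Delta^{-1}Y_p$. Define
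\[
Y=\prod_pY_p,\qquad M=\prod_pM_p,
\]
where the products are over all primes and $\sigma$ acts in every coordinate. We write $x^p$ for the $p$th coordinate of $x\in M$, and we use $\Delta$ also for the factor map $M\to Y$.

\begin{lem}\label{lem:toeplitz}
For each $y\in Y_p$ there is a unique $\omega=\omega(y)\in\Z_p$ such that \eqref{eq:toeplitz} holds whenever $n+\omega\neq0$. If $y,y'\in Y_p$ are proximal, then they differ in at most one coordinate. The system $Y$ is minimal.
\end{lem}

\begin{proof}
The existence of $\omega$ follows from the compactness of $\Z_p$, since $v_p$ is locally constant away from $0$. Suppose that $y$ and $y'$ correspond to $\omega\neq\omega'$, and let $i=v_p(\omega-\omega')$. If $v_p(n+\omega)=i+1$, then $v_p(n+\omega')=i$, and so $y_n\neq y_n'$. This happens for all $n$ in some residue class modulo $p^{i+2}$, so $y$ and $y'$ are neither equal nor proximal. Therefore $\omega(y)$ is unique, and proximal points have the same $\omega$ and can differ only at $n=-\omega$.

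The map $y\mapsto\omega(y)$ has closed graph, so it is continuous, and $\omega(\sigma y)=\omega(y)+1$. Addition of $(1,1,\dots)$ is minimal on $\prod_p\Z_p$, by the Chinese Remainder Theorem. Hence any nonempty closed invariant subset of $Y$ maps onto $\prod_p\Z_p$. If no $\omega_p$ is an integer, then $(y^p(\omega_p))_p$ is the only point of $Y$ over $(\omega_p)_p$, so it belongs to the subset. These points are dense in $Y$.
\end{proof}

\begin{lem}\label{lem:minimal}
$(M,\sigma)$ is a minimal Cantor system.
\end{lem}

\begin{proof}
The group $K=\prod_p\Z/p\Z$ acts on $M$ by adding a constant sequence in each coordinate. This action commutes with $\sigma$, and its orbits are the fibers of $\Delta$. Let $L$ be a minimal subset of $M$, and let $H$ be the closed subgroup $\{g\in K:L+g=L\}$. We have $\Delta L=Y$ by Lemma \ref{lem:toeplitz}. Since the minimal sets $L$ and $L+g$ are equal or disjoint, two points of $L$ in the same fiber differ by an element of $H$. It suffices to prove that $H=K$, for then $L=M$.

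If some $g\in H$ has $g_p\neq0$, then by the Chinese Remainder Theorem the closure of $\Z g$ contains the $p$th factor of $K$. So if $H\neq K$, there is a prime $p$ such that $g_p=0$ for all $g\in H$. Then there is a function $f:Y\to\Z/p\Z$ with $x^p_0=f(\Delta x)$ for all $x\in L$. Because $\Delta:L\to Y$ is a quotient map, $f$ is continuous, so for some $R\geq0$ it depends only on the entries at times in $[-R,R]$. Summing differences gives
\begin{equation}\label{eq:coboundary}
f(\sigma^my)-f(y)=\sum_{n=1}^m y^p_n\qquad(y\in Y,\ m\geq1).
\end{equation}

Choose $i$ with $m=p^i>2R+1$, and choose $\omega,\tilde\omega\in\Z_p\setminus\Z$ with
\[
v_p(R+1+\omega)=i,\qquad v_p(R+1+\tilde\omega)=i+1 .
\]
Let $y,\tilde y\in Y$ have $p$th coordinates $y^p(\omega)$ and $y^p(\tilde\omega)$ and agree in all other coordinates. Since $\omega\equiv\tilde\omega\pmod{p^i}$, the points $y$ and $\tilde y$ agree at all times $n\not\equiv R+1\pmod m$, and in particular throughout $[-R,R]$ and $[m-R,m+R]$. So the left side of \eqref{eq:coboundary} is the same for $y$ and $\tilde y$. But the sums on the right differ in just one term, $n=R+1$, where they differ by $1$. This contradiction shows that $M$ is minimal. Being also infinite, compact, metrizable, and zero-dimensional, it is a Cantor set.
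\end{proof}

\begin{thm}\label{thm:example}
The system $(M,\sigma)$ has a very well timed model, but it has no \textup{SNE} model, and hence no \textup{SSNE} model.
\end{thm}

\begin{proof}
Each $M_p$ is an infinite subshift, so it has two distinct proximal points. Extend them to points of $M$ that agree in all other coordinates. These points are proximal, and their distance $D$ tends to $0$ as $p\to\infty$. By Corollary \ref{cor:CW} and Theorem \ref{thm:W}, $M$ has a very well timed model.

Now let $x,\tilde x\in M$ be doubly proximal, and fix $p$. The sequences $\Delta x^p$ and $\Delta\tilde x^p$ are proximal, so by Lemma \ref{lem:toeplitz} they differ in at most one coordinate. Hence for some $n$ the sequence $x^p-\tilde x^p$ is constant on $(-\infty,n)$ and constant on $[n,\infty)$. Proximality in negative time forces the first constant to be $0$, and proximality in positive time forces the second to be $0$. Thus $x=\tilde x$. So $M$ has no distinct doubly proximal points at all, and by Theorem \ref{thm:SNE} it has no SNE model.
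\end{proof}

\section{Further examples, remarks, and questions}

The untimed system in Corollary \ref{cor:Q1} has an odometer as a direct factor. Our next example has no nontrivial equicontinuous factor.

\begin{ex}\label{ex:chacon}
There is a topologically weakly mixing very untimed system. Let $Y$ be the Chacon subshift, the minimal subshift generated by the blocks $B_0=0$, $B_{n+1}=B_nB_n1B_n$. Let $h_n$ be the length of $B_n$, and note that $B_n$ contains $3^n$ zeros. Put $c(y)=1-y_0$, and on $X=Y\times\Z_2$ define
\[
T(y,g)=(\sigma y,g+c(y)).
\]
Suppose that $\chi$ is a character of $\Z_2$, $|\lambda|=1$, and $f:Y\to\C$ is a continuous function, not identically zero, such that
\begin{equation}\label{eq:eigen}
f(\sigma y)\chi(c(y))=\lambda f(y)\qquad(y\in Y).
\end{equation}
Then $|f|$ is a nonzero constant, and $\zeta=\chi(1)$ is a root of unity whose order is a power of $2$. Take a point $y$ that has the origin in the middle of the first $B_n$ of an occurrence of $B_nB_n$. For large $n$, the points $y$ and $\sigma^{h_n}y$ are close, and $c$ sums to $3^n$ over these $h_n$ steps. So $\lambda^{h_n}\zeta^{-3^n}\to1$. In the same way, occurrences of $B_n1B_n$ give $\lambda^{h_n+1}\zeta^{-3^n}\to1$. Hence $\lambda=1$ and $\zeta^{3^n}\to1$, which forces $\zeta=1$.

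A skew product of a minimal system with a compact abelian group is minimal if \eqref{eq:eigen}, with $\lambda=1$, has no nonzero continuous solution for any nontrivial $\chi$ \cite{Parry}. So $T$ is minimal. The Fourier coefficients in $g$ of a continuous eigenfunction of $T$ satisfy \eqref{eq:eigen}, so the only continuous eigenvalue is $1$. For a minimal homeomorphism this is equivalent to topological weak mixing \cite{KR}. Finally, as in Corollary \ref{cor:Q1}, $X$ is a nonexpansive equicontinuous extension of $Y$, so it has a very untimed model.
\end{ex}

\begin{rem}
In an untimed system each map $\psi_k$, $k\geq1$, is boundedly finite-to-one, by Proposition \ref{prop:level} and Lemma \ref{lem:separated}. Therefore all the $X_k$, $k\geq1$, and their inverse limit $X$ have the same topological entropy. Thus an untimed system has finite entropy, and all of it is seen by the first edge.
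\end{rem}

Some diagrams are not untimed under any proper ordering. Recall that the dimension group of the diagram of a BV system, which does not depend on the ordering, is
\[
K^0(X)=C(X,\Z)/\{f\circ T-f:f\in C(X,\Z)\},
\]
with order unit the class $[1]$ of the constant function $1$ \cite{HPS}. For every minimal system this group is torsion-free: if $nf=g\circ T-g$, then $g$ is constant modulo $n$, so $f$ is a coboundary. The next proof uses the usual transfer map of a finite covering.

\begin{prop}\label{prop:dimension}
Suppose that the dimension group of a simple Bratteli diagram has finite rank, and that its order unit is divisible by only finitely many integers. Then every proper ordering of the diagram gives a system that is expansive or has a very well timed model.
\end{prop}

\begin{proof}
Suppose that some proper ordering gives a nonexpansive system with no very well timed model. By Theorem \ref{thm:W} and Corollary \ref{cor:CW}, $\phi_k$ is distal for all large $k$. For such $k$ and for $l>k$, let $\psi:X_l\to X_k$ be the natural map. By Lemma \ref{lem:equi}(1), distinct points in a fiber of $\psi$ are uniformly separated. Hence the cardinality of the fibers is upper semicontinuous. It is also invariant, so by minimality it is a constant $r=r(k,l)$, and the fibers vary continuously. Since the system is nonexpansive, $r(k,l)\to\infty$ as $l\to\infty$.

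Composition with $\psi$ and summation over the fibers of $\psi$ induce homomorphisms
\[
\psi^*:K^0(X_k)\to K^0(X_l),\qquad \psi_*:K^0(X_l)\to K^0(X_k),
\]
and $\psi_*\psi^*$ is multiplication by $r$. So $\psi^*$ is one-to-one. The map $\psi_*$ is onto, because each small enough clopen subset of $X_k$ is the one-to-one image of a clopen subset of $X_l$. The group $K^0(X)$ is the direct limit of the $K^0(X_k)$ under the maps $\psi^*$. It has finite rank, so we can fix $k$ such that $K^0(X_l)$ has the same finite rank for all $l\geq k$. Then $\psi_*$ is a surjection between torsion-free groups of equal finite rank, and hence it is an isomorphism. Choose $e$ with $\psi_*e=[1]$. Then $\psi_*(re)=r[1]=\psi_*[1]$, so $re=[1]$ in $K^0(X_l)$, and therefore in $K^0(X)$. Since $r$ is unbounded, this contradicts the hypothesis.
\end{proof}

For example, the Proposition applies to every minimal Cantor system that is strong orbit equivalent to a Sturmian subshift, whose dimension group is isomorphic to $\Z^2$.

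\begin{question}
Which simple dimension groups with order unit belong to untimed systems that are not conjugate to odometers?
\end{question}

\begin{question}
The system of Theorem \ref{thm:example} has a large equicontinuous factor. Is there a topologically weakly mixing, well timed system that has no SNE model?
\end{question}

\end{document}
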